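\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[includehead,includefoot,margin=22mm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\prim}{\operatorname{prim}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[On the Torelli Principle for Fermat surfaces]{On the Torelli Principle for Fermat surfaces, and its failure with rational coefficients}
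\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14C34, 14C30, 14J70, 14N20.\\
\mbox{\hspace{11pt}}{\it Key words}: Torelli problem, Fermat surfaces, isogenous hypersurfaces.}

\begin{abstract}
We prove the Global Torelli Principle for the Fermat surface of every degree $d\geq 5$: no other smooth surface of $\mathbf{P}^3$ has the same polarized integral Hodge structure. The same holds for a second infinite series and for the surfaces attached to the Platonic solids. In the opposite direction, we show that the principle with rational coefficients is false in every degree $d\geq 5$ and every dimension $n\geq 1$. For $n\geq 6$ the counterexamples respect the polarizations. When $d$ is prime we find, in every dimension, $d+1$ pairwise non-isomorphic smooth hypersurfaces whose polarized Hodge structures are isomorphic over $\mathbf{Z}[1/d]$.
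\end{abstract}

\maketitle

\section*{Introduction}

Consider two smooth complex hypersurfaces $X,X'\subseteq\PP^{n+1}$ of degree $d$, and a subring $R\subseteq\QQ$. By a \emph{Hodge isometry over $R$} we mean an isomorphism $\h^n(X,R)\to\h^n(X',R)$ that preserves the Hodge decomposition, the cup product and, for $n$ even, the power $H^{n/2}$ of the hyperplane class. The Global Torelli Principle, as formulated in \cite[\S 4]{GALMV24}, predicts that a Hodge isometry over $\ZZ$ exists only if $X\simeq X'$. Cubic surfaces have to be left aside. In other words, the period map should be injective on the moduli space $\mathcal{H}^n_d$ of smooth hypersurfaces.

The classical cases of the principle are plane curves, quartic surfaces \cite{PS71}, cubic threefolds \cite{CG72} and cubic fourfolds \cite{Voi86}. In all of them the period domain is Hermitian symmetric. For most other values of $(n,d)$ there are \emph{generic} Torelli theorems, due to Donagi \cite{Don83}, Cox and Green \cite{CG90}, Voisin \cite{Voi99,Voi22}, and Lin and Zhang \cite{LZ26}. Their proofs differentiate an isomorphism of Hodge structures along a family, so they say nothing about a given hypersurface. For quintic threefolds, the question of removing the word generic is raised in \cite{Ouc26}.

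Explicit hypersurfaces were studied by Gonz\'alez-Aguilera, Liendo, Montero and Villaflor Loyola \cite{GALMV24} in the case $X=X'$. They proved that, for certain Klein hypersurfaces, all Hodge isometries come from automorphisms up to sign. A different difficulty appears when $X$ is explicit and $X'$ is arbitrary, because the symmetries of $X$ act on the cohomology of $X'$ with no evident reason to act on $X'$ itself. The basic test case is the Fermat hypersurface, whose polarized integral Hodge structure was computed by Looijenga \cite{Loo10}. Our first result settles this case in dimension two. Given a binary form $f$ of degree $d$ with distinct roots, we put
\[
X_f:=\{f(x_0,x_1)=f(x_2,x_3)\}\subseteq\PP^3,
\]
and we let $G_f\subseteq\PGL_2(\CC)$ be the stabilizer of the set of roots of $f$.

\begin{introthm}[see Theorem \ref{thm:structure} and Corollary \ref{cor:fermat}]\label{thmA}
Let $d\geq 5$. A smooth surface of $\PP^3$ that is Hodge isometric over $\ZZ$ to the Fermat surface of degree $d$ is projectively equivalent to it. The same is true for $X_f$ whenever $G_f$ is non-abelian and each root of $f$ has a non-trivial stabilizer in $G_f$.
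\end{introthm}

To our knowledge, these are the first explicit hypersurfaces of general type and dimension greater than one for which the principle is established. They are listed in Table \ref{table}. The proof has two steps. First, a Hodge isometry sends lines to lines. This is a variant of results of Voisin \cite[Theorem A.1]{FT21} and of Yu and Zhu \cite[Proposition 2.3]{YZ26} on the shortest primitive divisor classes. Second, we show that the incidences among the lines of $X_f$ determine the surface.

The first step depends on integrality. On the other hand, the generic theorem of \cite{Voi22} needs only the rational Hodge structure. It is not expected to hold in this form for all hypersurfaces, see \cite[Remark 0.3]{Voi22} and the introduction of \cite{GALMV24}. In degree at most five, counterexamples come from Hecke correspondences on Shimura families of hypersurfaces such as those in \cite{VZ05}. For curves of some special degrees they come from the exceptional pairs of polynomials used by Smith \cite{Smi11}. Our second result provides counterexamples in all degrees and dimensions.

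\begin{introthm}[see \S\ref{ssec:proof}]\label{thmB}
Let $d\geq 5$ and $n\geq 1$. Among smooth hypersurfaces of degree $d$ in $\PP^{n+1}$ there exist:
\begin{itemize}
\item[(a)] two non-isomorphic ones with isomorphic rational Hodge structures;
\item[(b)] if $n\geq 6$, two non-isomorphic ones that are Hodge isometric over $\QQ$;
\item[(c)] if $d$ is prime, $d+1$ pairwise non-isomorphic ones that are Hodge isometric over $\ZZ[1/d]$.
\end{itemize}
\end{introthm}

Thus, in prime degree, any proof of the Global Torelli Principle must use the integral structure at the prime $d$. The examples start from isogenies between Jacobians of plane curves, which we construct by the method of Sunada \cite{Sun85} and of Kani and Rosen \cite{KR89} from dihedral and Heisenberg covers. Part (b) also uses an algebraic fact: the fourth tensor power of a polarized structure does not depend on the polarization (Lemma \ref{lem:four}).

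We do not decide the integral principle for all hypersurfaces. The proof of Theorem \ref{thmA} relies on the Lefschetz theorem on $(1,1)$-classes, which confines it to surfaces. It produces an isomorphism of surfaces, but it does not show that the given isometry is induced by one.

The plan is the following. In \S\ref{sec1} we detect lines in cohomology, and in \S\ref{sec2} we prove a collinearity criterion for points of $\PP^3$. These are combined in \S\ref{sec3} to obtain Theorem \ref{thmA}. In \S\ref{sec4} we explain how to pass from curves to higher dimension, and in \S\ref{sec5} we construct the curves and deduce Theorem \ref{thmB}.

\section{Lines and Hodge isometries}\label{sec1}

In this section we characterize the classes of lines numerically. We use the following case of a theorem of Max Noether \cite[Theorem 2.1]{Har86}. If $C$ is a smooth plane curve of degree $d$ and $\mathcal{L}$ is a line bundle on $C$ of degree $kd+1$, with $0\leq k\leq d-4$, then
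\begin{equation}\label{eq:noether}
h^0(C,\mathcal{L})\leq\binom{k+2}{2}.
\end{equation}

\begin{proposition}\label{prop:line}
Let $X\subseteq\PP^3$ be a smooth surface of degree $d\geq 4$. A class $D\in\Pic(X)$ is the class of a line if and only if $D\cdot H=1$ and $D^2=2-d$.
\end{proposition}

\begin{proof}
Since $K_X=(d-4)H$, the conditions are necessary by adjunction. Assume that they hold, and put $p_g=\binom{d-1}{3}$. We have $h^2(K_X+D)=h^0(-D)=0$, so Riemann--Roch gives
\[
h^0(K_X+D)\geq 1+p_g+\tfrac12(K_X+D)\cdot D=p_g.
\]
Let $C$ be a smooth plane section. Restricting to $C$ and using \eqref{eq:noether}, we get
\[
h^0(D+kH)-h^0(D+(k-1)H)\leq\binom{k+2}{2}\qquad\text{for }1\leq k\leq d-4.
\]
Adding these inequalities yields $h^0(K_X+D)\leq h^0(D)+p_g-1$. Hence $D$ is effective, and an effective divisor of degree one is a line.
\end{proof}

Distinct lines have distinct classes, because a line has negative self-intersection. Together with the Lefschetz theorem on $(1,1)$-classes, this gives the following.

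\begin{corollary}\label{cor:lines}
A Hodge isometry over $\ZZ$ between smooth surfaces of degree $d\geq4$ in $\PP^3$ induces a bijection between their sets of lines. Two lines meet if and only if their images do.
\end{corollary}

\section{Points joined by rulings of quadrics}\label{sec2}

This section contains the projective geometry behind Theorem \ref{thmA}. The result will be applied in the dual projective space.

\begin{proposition}\label{prop:collinear}
Let $d\geq5$, and let $l_1,\ldots,l_d,m_1,\ldots,m_d\in\PP^3$ be points such that
\begin{equation}\label{eq:span}
l_i,\ l_{i'},\ m_j,\ m_{j'}\ \text{ span }\PP^3\qquad\text{whenever } i\neq i' \text{ and } j\neq j'.
\end{equation}
Denote by $r_{ij}$ the line through $l_i$ and $m_j$. Let $G\subseteq\mathfrak{S}_d$ be a non-abelian subgroup with no common fixed point. Assume that for each $g\in G$ the $d$ lines $r_{i,g(i)}$ lie on a smooth quadric $Q_g$. Then the points $l_i$ are collinear, and so are the points $m_j$.
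\end{proposition}

\begin{proof}
By \eqref{eq:span} the $2d$ points are distinct, and $r_{ij}$ is disjoint from $r_{i'j'}$ when $i\neq i'$ and $j\neq j'$. In particular the lines $r_{i,g(i)}$ belong to one ruling of $Q_g$, which we call the first ruling.

We claim that $r_{ij}\subseteq Q_g$ only if $j=g(i)$. Otherwise $r_{ij}$ meets $r_{i,g(i)}$ in one point, so it belongs to the second ruling. It then meets $r_{k,g(k)}$ for $k\neq i,g^{-1}(j)$, which is absurd. It follows that the quadrics $Q_g$ are distinct. Since $G$ has no common fixed point, it also follows that
\begin{equation}\label{eq:nobase}
\text{no line } r_{ij} \text{ lies on all the quadrics } Q_g.
\end{equation}
Let $\Lambda$ be the linear system spanned by the $Q_g$. All $2d$ points are base points of $\Lambda$.

\medskip
\noindent\textbf{Step 1}: $\Lambda$ is not a pencil.
\smallskip

Suppose it is, and let $Z$ be its base curve. This is a complete intersection of two quadrics, possibly non-reduced, so $\omega_Z\simeq\mathcal{O}_Z$ and $h^0(\mathcal{O}_Z)=1$. For a smooth point $z\in Z$, Riemann--Roch and duality give $h^0(\mathcal{O}_Z(z))=1$. Hence distinct smooth points are not linearly equivalent.

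By \eqref{eq:nobase}, the line $r_{i,g(i)}\subseteq Q_g$ cuts on $Z$ a Cartier divisor of degree two. This divisor contains $l_i$ and $m_{g(i)}$. So these are smooth points of $Z$, and the class
\[
c_g:=[l_i]+[m_{g(i)}]\in\Pic(Z)
\]
does not depend on $i$. For $g,h\in G$ we obtain
\[
[m_{hg(i)}]=c_h-[l_{g(i)}]=c_h-c_1+[m_{g(i)}]=c_h+c_g-c_1-[l_i].
\]
The right-hand side is symmetric in $g$ and $h$. Thus $hg(i)=gh(i)$ for all $i$, and $G$ is abelian, a contradiction.

\medskip
\noindent\textbf{Step 2}: The points lie on a curve of degree at most three.
\smallskip

Let $A$ and $B$ be the classes of the first and second rulings of $Q_1$. By Step 1, $\Lambda$ cuts on $Q_1$ a linear system of positive dimension in $|2A+2B|$. Let $Z\sim aA+bB$ be its fixed part, so $0\leq a,b\leq2$. The moving part has class $(2-a)A+(2-b)B\neq0$, and it has at most $2(2-a)(2-b)\leq4(2-b)$ base points.

By \eqref{eq:nobase}, the curve $Z$ meets $r_{ii}$ in at most $b$ points. So at least $2-b$ of the points $l_i,m_i$ are base points of the moving part. This gives $d(2-b)\leq4(2-b)$, whence $b=2$ and $a\leq1$. The moving part then has no base points. Therefore $Z$ cuts on each $r_{ii}$ exactly the divisor $l_i+m_i$. Note that $Z$ lies on every $Q_g$.

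\medskip
\noindent\textbf{Step 3}: $Z$ contains a line of class $B$.
\smallskip

If not, $Z$ is an irreducible curve of class $A+2B$, that is, a twisted cubic. The first ruling of $Q_g$ consists of secants of $Z$. It defines an involution $\iota_g$ of $Z\simeq\PP^1$ exchanging $l_i$ and $m_{g(i)}$. The automorphism $\rho(g):=\iota_1\iota_g$ sends $l_i$ to $l_{g(i)}$. An automorphism of $\PP^1$ is determined by its values at three points, so $\rho$ is a faithful action of $G$. But $\iota_1\rho(g)\iota_1=\rho(g)^{-1}$. Hence inversion is an automorphism of $G$, and $G$ is abelian, a contradiction.

\medskip
\noindent\textbf{Step 4}: Conclusion.
\smallskip

Let $N\subseteq Z$ be a line of class $B$. For each $i$ it contains exactly one of the points $l_i,m_i$. By \eqref{eq:span}, a line cannot contain two points of one kind and one of the other. The hypotheses are symmetric in the two kinds, so we may assume that $N$ contains all the $l_i$. The residual curve $Z-N$ has class $B$ or $A+B$, and it cuts $m_i$ on $r_{ii}$. If it contains a line of class $B$, this line passes through all the $m_i$ and we are done.

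Otherwise $Z-N$ is a smooth conic $C$, meeting $N$ in one point $o$. Both $N$ and $C$ are sections of the first ruling of $Q_g$. This ruling gives an isomorphism $\alpha_g\colon N\to C$ with $\alpha_g(l_i)=m_{g(i)}$ and $\alpha_g(o)=o$. Then $g\mapsto\alpha_1^{-1}\alpha_g$ is a faithful action of $G$ on $N\simeq\PP^1$ with a fixed point. So $G$ is cyclic, which is again a contradiction.
\end{proof}

\begin{remark}
The proposition fails for abelian groups. On an elliptic quartic curve, take a point $t$ of order $d$ and two general points $u,v$. The points $l_i=u+it$ and $m_j=v-jt$ satisfy all the other hypotheses, with $G=\ZZ/d\ZZ$ acting by translations.
\end{remark}

\section{The Global Torelli Principle for Fermat surfaces}\label{sec3}

In this section we prove Theorem \ref{thmA}. We first recall the lines of $X_f$, for which see also \cite[\S3]{BS07}. Write $\PP^3=\PP(\CC^2\oplus\CC^2)$, and regard the roots of $f$ as one-dimensional subspaces $p_1,\ldots,p_d\subseteq\CC^2$. The surface $X_f$ contains the lines $L_{ij}:=\PP(p_i\oplus p_j)$. The lines $L_{ij}$ and $L_{i'j'}$ are disjoint when $i\neq i'$ and $j\neq j'$, and
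\begin{equation}\label{eq:planes}
\sum_{k}L_{ik}\sim H\sim\sum_{k}L_{kj}\qquad\text{for all } i,j.
\end{equation}
We view $G_f$ as a subgroup of $\mathfrak{S}_d$. Each $g\in G_f$ has $d$ lifts to $\operatorname{GL}_2(\CC)$ that preserve $f$, and they differ by roots of unity. Their graphs are pairwise disjoint lines $M_{g,1},\ldots,M_{g,d}$ of $X_f$. The line $M_{g,k}$ meets $L_{ij}$ if and only if $j=g(i)$.

\begin{theorem}\label{thm:structure}
Let $f$ be a binary form of degree $d\geq5$ with distinct roots and with $G_f$ non-abelian. Let $X'\subseteq\PP^3$ be a smooth surface that is Hodge isometric to $X_f$ over $\ZZ$. Then $X'$ is projectively equivalent to $X_{f'}$ for some binary form $f'$. Moreover, there is an embedding $G_f\hookrightarrow G_{f'}$ for which the roots of $f$ and of $f'$ are isomorphic $G_f$-sets.
\end{theorem}

\begin{proof}
Let $L'_{ij}$ and $M'_{g,k}$ be the lines of $X'$ given by Corollary \ref{cor:lines}. By \eqref{eq:planes}, there are linear forms $l_i$ and $m_j$ cutting on $X'$ the divisors $\sum_kL'_{ik}$ and $\sum_kL'_{kj}$. These $2d$ planes are distinct, and $L'_{ij}=\{l_i=m_j=0\}$. The products $\prod l_i$ and $\prod m_j$ cut the same divisor on $X'$. After rescaling $m_1$, we therefore have
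\[
X'=\{l_1\cdots l_d=m_1\cdots m_d\}.
\]

Consider the $l_i$ and $m_j$ as points of the dual projective space. Condition \eqref{eq:span} holds because $L'_{ij}$ and $L'_{i'j'}$ are disjoint. For $g\in G_f$, the three disjoint lines $M'_{g,1},M'_{g,2},M'_{g,3}$ lie on a smooth quadric. Each $L'_{i,g(i)}$ meets all three, so it lies on this quadric as well. Hence the lines $r_{i,g(i)}$ lie on the dual quadric. Finally, $G_f$ fixes no root, since it is not cyclic.

By Proposition \ref{prop:collinear}, the $l_i$ span a two-dimensional space of linear forms, and so do the $m_j$. These spaces are complementary by \eqref{eq:span}. In suitable coordinates we get
\[
X'=\{f'(x_0,x_1)=f''(x_2,x_3)\},\qquad L'_{ij}=\PP(p'_i\oplus p''_j),
\]
where $p'_i$ and $p''_j$ are the roots of $f'=\prod l_i$ and $f''=\prod m_j$.

A point of $X'$ on one of the axes $\PP(\CC^2\oplus0)$ and $\PP(0\oplus\CC^2)$ lies on all the lines $L'_{ij}$ with a fixed $i$, or with a fixed $j$. Thus $M'_{g,1}$ misses both axes, and it is the graph of some $u_g\in\operatorname{GL}_2(\CC)$. We have $f''\circ u_g=f'$ and $u_g(p'_i)=p''_{g(i)}$. Using $u_1$ as a change of coordinates identifies $X'$ with $X_{f'}$. The maps $u_1^{-1}u_g$ send $p'_i$ to $p'_{g(i)}$, so they define the required embedding.
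\end{proof}

\begin{corollary}\label{cor:fermat}
In the situation of Theorem \ref{thm:structure}, assume that each root of $f$ has a non-trivial stabilizer in $G_f$. Then $X'$ is projectively equivalent to $X_f$. This applies to the Fermat surface of every degree $d\geq5$.
\end{corollary}

\begin{proof}
Isomorphic finite subgroups of $\PGL_2(\CC)$ are conjugate. So we may assume that the roots of $f'$ form a union of $G_f$-orbits of the same sizes as the orbits of roots of $f$. None of these orbits is free. There are exactly three non-free orbits in $\PP^1$. Their sizes are $(2,k,k)$ for the dihedral group of order $2k\geq6$, and $(4,4,6)$, $(6,8,12)$, $(12,20,30)$ for $\mathfrak{A}_4$, $\mathfrak{S}_4$, $\mathfrak{A}_5$. When two of them have the same size, an element of the normalizer of $G_f$ exchanges them and preserves the third. Hence $f$ and $f'$ are linearly equivalent.

The Fermat surface is $X_f$ for $f=x_0^d+x_1^d$. The roots of this form are the vertices of a regular polygon, and each one is fixed by a reflection of the dihedral group.
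\end{proof}

\begin{table}[!ht]
\begin{tabular}{|c|c|c|}
\hline
$G_f$ & $f$ & $d$\\
\hline\hline
dihedral & $x_0^d+x_1^d$ & $d\geq5$\\
dihedral & $x_0x_1(x_0^{d-2}+x_1^{d-2})$ & $d\geq5$, $d\neq6$\\
$\mathfrak{A}_4$ & union of non-free orbits & $10$\\
$\mathfrak{S}_4$ & union of non-free orbits & $6,8,12,14,18,20,26$\\
$\mathfrak{A}_5$ & union of non-free orbits & $12,20,30,32,42,50,62$\\
\hline
\end{tabular}\vspace{2ex}
\caption{The surfaces $X_f$ covered by Corollary \ref{cor:fermat}.}\label{table}
\end{table}

\section{Hodge structures of Thom--Sebastiani sums}\label{sec4}

In this section we reduce Theorem \ref{thmB} to a problem about plane curves. We fix $d\geq5$ and $R\in\{\ZZ[1/d],\QQ\}$. All forms have degree $d$ and are \emph{nonsingular}, meaning that the origin is their only critical point. We write $F\oplus G$ for the sum of two forms in disjoint sets of variables.

Let $F$ be a form in $k$ variables. The reduced cohomology $V_F:=\widetilde{\h}{}^{k-1}(\{F=1\},R)$ of its Milnor fibre carries three structures.
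\begin{itemize}
\item The monodromy $T$, induced by $x\mapsto e^{2\pi i/d}x$.
\item The Seifert form $L$, transported from homology by duality. It is bilinear, unimodular and $T$-invariant.
\item An increasing filtration of $V_F\otimes\CC$. Its term $W_\gamma$ is spanned by the classes of $A\,dx/dF$, where $A$ is a monomial with $\alpha(A):=(\deg A+k)/d\leq\gamma$.
\end{itemize}
The class of $A\,dx/dF$ is an eigenvector of $T$ with eigenvalue $e^{2\pi i\alpha(A)}$. A monomial basis of the Jacobian ring gives a basis of $V_F\otimes\CC$. For a binary form $f$, we denote by $C_f$ the smooth plane curve $\{w^d=f(x_0,x_1)\}$, with $\mu_d$ acting on $w$. We collect the classical facts that we need.

\begin{proposition}\label{prop:TS}\
\begin{enumerate}
\item[$(i)$] There is an isomorphism $V_{F\oplus G}\simeq V_F\otimes V_G$ that preserves $T$ and $W$. It preserves $L$ up to a sign that depends only on the numbers of variables.
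\item[$(ii)$] Let $k\geq3$ and $X=\{F=0\}\subseteq\PP^{k-1}$. The invariant part $V_F^T$ is identified with $\h^{k-2}(X,R)_{\prim}$. Here $W$ induces the Hodge filtration, and $L$ is the cup product times a non-zero constant that depends only on $k$ and $d$.
\item[$(iii)$] For a binary form $f$ there is an orthogonal decomposition $V_f=V_f^T\oplus\h^1(C_f,R)$. The isometry class of $(V_f^T,L)$ does not depend on $f$. On the second summand $L(v,w)=\langle P(T)v,w\rangle$, where $\langle\cdot,\cdot\rangle$ is the cup product and $P\in\QQ[t]$ depends only on $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $T$ and $L$, assertion $(i)$ is due to Sebastiani and Thom \cite{ST71} and to Sakamoto \cite{Sak74}. Under their isomorphism, the class of a product $AB$ of monomials in separate variables is the tensor product of the two classes, times a non-zero value of the beta function. This gives the statement about $W$. See \cite[\S\S2.7 and 13.3]{AGV88}.

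The quotient of $\{F=1\}$ by $\mu_d$ is $\PP^{k-1}\setminus X$. Since $d$ is invertible in $R$, the residue map gives the identification in $(ii)$. The filtration $W$ becomes the filtration by order of pole, which is the Hodge filtration by \cite{Gri69}. Both $L$ and the cup product are non-degenerate, and they are flat over the connected space of nonsingular forms. The monodromy of this family acts absolutely irreducibly on primitive cohomology \cite[\S3.2]{Voi03}. So the two pairings differ by a constant factor.

The Milnor fibre of $f$ is the complement in $C_f$ of the fixed points of $\mu_d$, and $C_f/\mu_d\simeq\PP^1$. This gives the decomposition in $(iii)$, which is orthogonal because $L$ is $T$-invariant. The pair $(V_f^T,L)$ is locally constant in $f$. The last assertion follows from the expression of the intersection form in terms of $L$ and $T-1$, see \cite[\S2.3]{AGV88}.
\end{proof}

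To control the polarizations we use the following notion.

\begin{definition}
A \emph{graded bilinear space} is a finite-dimensional $\QQ$-vector space $V$ with a non-degenerate bilinear form $L$ and a grading $V\otimes\CC=\bigoplus_{\beta\in\QQ}V^\beta$, such that $L(V^\beta,V^{\beta'})=0$ unless $\beta+\beta'=0$. A graded endomorphism $\lambda$ of $V$ is \emph{positive} if it is semisimple with positive real eigenvalues and $L(\lambda v,w)=L(v,\lambda w)$ for all $v,w$. In that case we denote by $V_\lambda$ the same graded space with the form $L(\lambda\,\cdot,\cdot)$.
\end{definition}

For a binary form $f$ we grade $V_f\otimes\CC$ as follows. The invariant part has degree $0$. In the $e^{2\pi i\alpha}$-eigenspace of $T$, with $0<\alpha<1$, the classes of type $(1,0)$ have degree $\alpha-1$ and those of type $(0,1)$ have degree $\alpha$. For $R=\QQ$ this makes $V_f$ a graded bilinear space, by Proposition \ref{prop:TS} $(iii)$. The monomials with $\alpha(A)<1$ give the holomorphic forms on $C_f$, and those with $\alpha(A)<2$ span $V_f\otimes\CC$. Hence the grading determines $T$ and $W$:
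\begin{equation}\label{eq:grading}
T|_{V_f^\beta}=e^{2\pi i\beta},\qquad W_\gamma=\bigoplus_{\beta\leq\gamma-1}V_f^\beta.
\end{equation}

The proof of the next lemma adapts Segal's observation that torsion elements of a $\lambda$-ring are nilpotent.

\begin{lemma}\label{lem:four}
Let $\lambda$ be a positive endomorphism of a graded bilinear space $V$. Then $V_\lambda^{\otimes4}\simeq V^{\otimes4}$ as graded bilinear spaces.
\end{lemma}

\begin{proof}
Let $K$ be the Grothendieck ring of graded bilinear spaces under orthogonal sum and tensor product. The differences $[U_\mu]-[U]$, for all $U$ and all positive $\mu$, form an ideal $I\subseteq K$.

We claim that $4I=0$. The algebra $\QQ[\mu]$ is a product of totally real fields, and $\mu$ is totally positive. By Siegel's theorem \cite{Sie21}, $\mu$ is a sum of four squares in $\QQ[\mu]$. Multiplication by the corresponding quaternion is a $4\times4$ matrix $u$ over $\QQ[\mu]$ with $u^{t}u=\mu$. Its entries are graded and self-adjoint, so $u$ is an isomorphism $U_\mu^{\oplus4}\to U^{\oplus4}$. This proves the claim.

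Exterior powers are graded bilinear spaces, with the form $\det(L(v_i,w_j))$. The rule $\Lambda_t[U]=\sum_j[\bigwedge^jU]t^j$ defines a homomorphism from $(K,+)$ to the multiplicative group $1+tK[[t]]$. Since $\bigwedge^j(U_\mu)=(\bigwedge^jU)_{\wedge^j\mu}$, for $x\in I$ we have
\[
\Lambda_t(x)=1+y,\qquad y=xt+x_2t^2+x_3t^3+\cdots,\qquad x_j\in I.
\]
From $4x=0$ we get $(1+y)^4=1$, that is, $2y^2+y^4=0$. The coefficient of $t^2$ shows that $2x^2=0$ for every $x\in I$. The coefficient of $t^4$ is $2x_2^2+4xx_3+x^4$, so $x^4=0$ as well. Taking $x=[V_\lambda]-[V]$, we conclude that
\[
[V_\lambda]^4=([V]+x)^4=[V]^4.
\]

It remains to see that orthogonal summands can be cancelled. Given a graded bilinear space $M$, define $\kappa$ by $L(w,v)=L(\kappa v,w)$. The graded endomorphisms of $M$ that commute with $\kappa$ form a finite-dimensional $\QQ$-algebra $B$, on which taking adjoints is an involution. Orthogonal summands of $M$ correspond to self-adjoint idempotents $e\in B$, and isomorphisms between summands correspond to isometries between the hermitian modules $eB$. Witt cancellation holds for non-degenerate hermitian modules over a finite-dimensional algebra with involution in characteristic zero \cite[\S3]{QSS79}. The lemma follows.
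\end{proof}

\begin{corollary}\label{cor:reduction}
Let $f,f'$ be binary forms and let $\varphi\colon\h^1(C_f,R)\to\h^1(C_{f'},R)$ be a $\mu_d$-equivariant isomorphism of Hodge structures. Let $g$ be any form.
\begin{itemize}
\item[(a)] The hypersurfaces defined by $f\oplus g$ and $f'\oplus g$ have isomorphic Hodge structures over $R$.
\item[(b)] The hypersurfaces defined by $f^{\oplus4}\oplus g$ and $f'^{\oplus4}\oplus g$ are Hodge isometric over $\QQ$. Here $g$ may be omitted.
\item[(c)] If $\varphi$ preserves the cup product, the hypersurfaces in \textup{(a)} are Hodge isometric over $R$.
\end{itemize}
In each case, the two hypersurfaces are isomorphic only if $f$ and $f'$ are linearly equivalent.
\end{corollary}

\begin{proof}
Extend $\varphi$ by an isometry $V_f^T\to V_{f'}^T$. The resulting map $V_f\to V_{f'}$ is graded, so it preserves $T$ and $W$ by \eqref{eq:grading}. In case (c) it also preserves $L$, by Proposition \ref{prop:TS} $(iii)$. We tensor it with $V_g$ and take $T$-invariants. By Proposition \ref{prop:TS} $(i)$ and $(ii)$, this proves (a) and (c) for primitive cohomology. For $n$ even, the class $H^{n/2}$ spans an orthogonal complement over $R$, and we send it to $H^{n/2}$.

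For (b) we take $R=\QQ$. Let $\lambda$ be the identity on $V_f^T$ and $\varphi^\dagger\varphi$ on $\h^1(C_f,\QQ)$, where $\varphi^\dagger$ is the adjoint for the cup products. The map $\varphi^\dagger\varphi$ commutes with $T$, and it is positive definite for the Hodge metric. Hence $\lambda$ is positive and $V_{f'}\simeq(V_f)_\lambda$. Lemma \ref{lem:four} gives a graded isometry $V_f^{\otimes4}\to V_{f'}^{\otimes4}$. It preserves $T$ and $W$ by \eqref{eq:grading}, and we conclude as before.

Since $d\geq5$, isomorphic smooth hypersurfaces are defined by linearly equivalent forms \cite{MM64,Cha78}. By a theorem of Harrison \cite[\S2]{Har75}, a nonsingular form of degree at least three is a sum of indecomposable forms in a unique way, up to order and equivalence. This gives the last assertion.
\end{proof}

\section{Isogenous hypersurfaces}\label{sec5}

In this section we construct two families of binary forms to which Corollary \ref{cor:reduction} applies.

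\subsection{Chebyshev forms}

Let $e\in\{d-1,d\}$ be even, and let $T_e$ be the polynomial with $T_e(u+u^{-1})=u^e+u^{-e}$. Its critical values are $\pm2$. So for $c\neq\pm2$ the binary form
\[
f_c:=x_1^d\,\big(T_e(x_0/x_1)-c\big)
\]
has $d$ distinct roots.

\begin{proposition}\label{prop:cheb}
Let $d\geq5$ and $c\neq\pm2$. There is a $\mu_d$-equivariant isomorphism of Hodge structures $\h^1(C_{f_c},\QQ)\simeq\h^1(C_{f_{-c}},\QQ)$. For all but finitely many $c$, the forms $f_c$ and $f_{-c}$ are not linearly equivalent.
\end{proposition}

\begin{proof}
Let $Y$ be the smooth projective curve with equation $w^d=u^e+u^{-e}-c$, and let $\xi$ be a primitive $e$-th root of unity. The involutions $s\colon u\mapsto1/u$ and $s'\colon u\mapsto\xi/u$ generate a dihedral group $D$ of order $2e$, whose action commutes with $\mu_d$. Put $r=s's$, $D_1=\langle s,r^2\rangle$ and $D_2=\langle s',r^2\rangle$. Using the invariant functions $u+u^{-1}$, then $v+v^{-1}$ with $u=\xi^{1/2}v$, and finally $u^{e/2}\pm u^{-e/2}$, we find the quotients
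\begin{align*}
Y/\langle s\rangle&\colon\ w^d=T_e(x)-c, & Y/D_1&\colon\ w^d=y^2-2-c,\\
Y/\langle s'\rangle&\colon\ w^d=-T_e(x)-c, & Y/D_2&\colon\ w^d=y^2+2-c.
\end{align*}
After rescaling the coordinates, the curves on the left become $C_{f_c}$ and $C_{f_{-c}}$, and both curves on the right become $w^d=y^2-1$. These identifications are $\mu_d$-equivariant.

The representation $\CC[D/\langle s\rangle]$ is the sum of $\CC[D/D_1]$ and of all the two-dimensional irreducible representations of $D$, each taken once. The same holds for $s'$ and $D_2$. Therefore
\[
\QQ[D/\langle s\rangle]\oplus\QQ[D/D_2]\simeq\QQ[D/\langle s'\rangle]\oplus\QQ[D/D_1].
\]
Applying $\operatorname{Hom}_D(-,\h^1(Y,\QQ))$ we obtain an equivariant isomorphism of Hodge structures
\[
\h^1(C_{f_c},\QQ)\oplus\h^1(Y/D_2,\QQ)\simeq\h^1(C_{f_{-c}},\QQ)\oplus\h^1(Y/D_1,\QQ).
\]
Polarizable Hodge structures with an action of $\mu_d$ form a semisimple category, so we can cancel the second summands.

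For every $c\in\CC$, including $\pm2$, the roots of $f_c$ have multiplicity at most $2<d/2$. Thus $c\mapsto[f_c]$ and $c\mapsto[f_{-c}]$ are morphisms from $\CC$ to the moduli space of stable binary forms, which is separated. They differ at $c=2$, because $T_e-2$ has $e/2-1$ double roots while $T_e+2$ has $e/2$. Hence they agree at only finitely many points.
\end{proof}

\subsection{Latt\`es forms}

Assume now that $d=p\geq5$ is prime. Let $E$ be an elliptic curve and let $a\in E$ with $2a\neq0$. For each of the $p+1$ subgroups $S\subseteq E[p]$ of order $p$, the group $S\rtimes\{\pm1\}$ acts freely on the $2p^2$ points $z\in E$ with $pz=\pm a$. Their images are $p$ points of $E/(S\rtimes\{\pm1\})\simeq\PP^1$, which form a fibre of a Latt\`es map. We let $f_S$ be a binary form with these roots.

\begin{proposition}\label{prop:lattes}
For any two subgroups $S\neq S'$ of order $p$, there is a $\mu_p$-equivariant Hodge isometry $\h^1(C_{f_S},\ZZ[1/p])\simeq\h^1(C_{f_{S'}},\ZZ[1/p])$. For general $(E,a)$, the $p+1$ forms $f_S$ are pairwise inequivalent.
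\end{proposition}

\begin{proof}
We begin by constructing a common cover. Let $\mathcal{M}=\mathcal{O}_E(2p\cdot0)$. The reduced divisor $\{pz=\pm a\}$ is the zero locus of a section $s$ of $\mathcal{M}^{\otimes p}$. Let $Y$ be the smooth curve $\{w^p=s\}$ in the total space of $\mathcal{M}$. The group $E[p]\rtimes\{\pm1\}$ preserves this divisor and the class of $\mathcal{M}$. So each of its elements has exactly $p$ linear lifts to $\mathcal{M}$ that preserve $Y$. We obtain a central extension
\[
1\to\mu_p\to\Gamma\to E[p]\rtimes\{\pm1\}\to1
\]
acting on $Y$. The commutator pairing of the theta group of $\mathcal{M}$ is non-degenerate on $E[2p]$, see \cite[\S23]{Mum70}. As $p$ is odd, commutators in $\Gamma$ define a non-degenerate pairing on $E[p]$.

Let $\iota\in\Gamma$ be the lift of $-1$ of order two. The preimage of $S$ in $\Gamma$ is abelian of odd order. Under conjugation by $\iota$ it splits as $\mu_p\times\widetilde S$, where $\widetilde S\simeq S$ is the subgroup inverted by $\iota$. Put $K_S=\widetilde S\rtimes\langle\iota\rangle$.

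We claim that $Y/K_S\simeq C_{f_S}$ equivariantly. The curve $Y/K_S$ is a $\mu_p$-cover of $E/(S\rtimes\{\pm1\})\simeq\PP^1$. At a point of $Y$ with $w\neq0$, the stabilizer in $\mu_p\times K_S$ has order at most two, so it lies in $K_S$. At a point with $w=0$ the stabilizer is $\mu_p$, and $w$ is a local coordinate. Hence the cover is branched exactly at the roots of $f_S$, and $\mu_p$ acts on the tangent space at each ramification point by the tautological character. This proves the claim.

Let $\pi\colon Y/\langle\iota\rangle\to C_{f_S}$ and $\pi'\colon Y/\langle\iota\rangle\to C_{f_{S'}}$ be the projections. Then $\psi=\pi'_*\pi^*$ is an equivariant morphism of integral Hodge structures, with adjoint $\psi^\dagger=\pi_*\pi'^*$. We identify $\h^1(C_{f_S},\QQ)$ with $\h^1(Y,\QQ)^{K_S}$, and likewise for $S'$. For $v\in\h^1(Y,\QQ)^{K_S}$ we get
\[
\psi^\dagger\psi(v)=\sum_{g'\in\widetilde S'}\sum_{g\in\widetilde S}gg'v=\sum_{g'\in\widetilde S'}g'\sum_{g\in\widetilde S}[g,g']v.
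\]
If $g'\neq1$, the commutator $[g,g']$ runs through $\mu_p$. The inner sum is then zero, because $C_{f_S}/\mu_p\simeq\PP^1$. Hence $\psi^\dagger\psi=p$.

A generator $\sigma$ of $\mu_p$ acts on $\h^1(C_{f_S},\ZZ)$ with $1+\sigma+\cdots+\sigma^{p-1}=0$ and $\sigma^\dagger=\sigma^{-1}$. So the Gauss sum $\tau=\sum_{k=0}^{p-1}\sigma^{k^2}$ satisfies $\tau^\dagger\tau=p$. It follows that $\psi\tau^{-1}$ is defined over $\ZZ[1/p]$ and preserves the cup product. It is bijective, since both lattices are unimodular of the same rank. This is the required isometry.

We now prove the last assertion. For a given pair $S\neq S'$, the equivalence of $f_S$ and $f_{S'}$ is a closed analytic condition on the connected manifold of pairs $(E,a)$ with a marking of $\h_1(E,\ZZ)$. The group $\operatorname{SL}_2(\ZZ)$ acts transitively on pairs of distinct subgroups of order $p$. So it is enough to find one inequivalent pair.

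Write $E=\CC^*/q^{\ZZ}$, fix $a\in\CC^*\setminus\{\pm1\}$, and let $q\to0$. The quotient of $\CC^*/Q^{\ZZ}$ by inversion has the coordinate
\[
x_Q(u)=\sum_{m\in\ZZ}\frac{Q^mu}{(1-Q^mu)^2}.
\]
For $S'=\langle q^{1/p}\rangle$, the roots of $f_{S'}$ are the values $x_{q^{1/p}}(u)$ with $u^p=a$. They converge to $p$ distinct points, so all their cross-ratios stay away from zero. For $S=\mu_p\subseteq\CC^*$, the roots of $f_S$ are the values $y_k=x_{q^p}(aq^k)$ with $k\in\ZZ/p\ZZ$. Here $y_0\to a/(1-a)^2\neq0$, while $y_1\sim aq$ and $y_{\pm2}=O(q^2)$. Therefore
\[
\frac{(y_2-y_{-2})(y_0-y_1)}{(y_2-y_1)(y_0-y_{-2})}\longrightarrow0,
\]
and $f_S$ is not equivalent to $f_{S'}$ for small $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{ssec:proof}

For (a) and (b), apply Corollary \ref{cor:reduction} with $R=\QQ$ to an inequivalent pair $f_c,f_{-c}$ from Proposition \ref{prop:cheb}. We take for $g$ any nonsingular form in $n$ variables in case (a), and in $n-6$ variables in case (b). For (c), apply Corollary \ref{cor:reduction} (c) with $R=\ZZ[1/d]$ to the $d+1$ forms of Proposition \ref{prop:lattes}, with $g$ in $n$ variables. \qed

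\begin{remark}
The form $g$ is arbitrary, and by Harrison's theorem inequivalent choices of $g$ give non-isomorphic hypersurfaces. Thus the examples in (b) depend on at least $\binom{n+d-7}{d}-(n-6)^2$ moduli. For fixed $d$, the ratio of this number to $\dim\mathcal{H}^n_d$ tends to $1$ as $n\to\infty$.
\end{remark}

\end{document}
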